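\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{tikz}
\usepackage{bbm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\tl}{\mathrm{TL}}
\newcommand{\triv}{\mathbbm{1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Homology of the Temperley-Lieb algebras]{A short proof of the vanishing theorem for the homology of the Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

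\begin{abstract}
Boyd and Hepworth proved that the homology and cohomology of the Temperley-Lieb algebra $\tl_n(a)$ vanish in degrees $1$ to $n-2$, and that for even $n$ this range cannot be improved. We give a short proof of their theorem, valid for every commutative ground ring and every parameter $a$.

The proof uses one short exact sequence, obtained by inserting a cup into a planar diagram, and one chain complex, which is contracted by bending a strand. Everything else is dimension shifting. The same argument gives vanishing in all positive degrees when $n$ is odd or $a$ is a unit, and computes the groups in degree $n-1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebra $A$ over a commutative ring $R$, with an augmentation $A\to R$, has a trivial module $\triv$, and so has homology $\Tor^A_\ast(\triv,\triv)$ and cohomology $\Ext_A^\ast(\triv,\triv)$. For a group algebra these are the homology and cohomology of the group. Boyd and Hepworth~\cite{BH} carried the methods of homological stability over from groups to the Temperley-Lieb algebras, and found that in any fixed positive degree the homology is zero once there are enough strands. The purpose of this paper is to prove their theorem, with its optimal range, by elementary means.

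\subsection{Temperley-Lieb algebras}

Fix a commutative ring $R$ and an element $a\in R$. The algebra $\tl_n=\tl_n(a)$ goes back to Temperley and Lieb~\cite{TL}, and we use Kauffman's description of it~\cite{Kauffman}. It is the free $R$-module on the crossingless ways of pairing up $2n$ dots, $n$ on each side of a vertical strip. Such diagrams are multiplied by concatenation, each closed loop being traded for the scalar $a$. The trivial module $\triv$ is $R$, with every non-identity diagram acting as zero.

\subsection{Homology of Temperley-Lieb algebras}

We prove the following three theorems. The second is the main result of~\cite{BH}, in the stronger form that is now known.

\begin{abcthm}\label{thm-unit}
If $a$ is a unit, then $\Tor_d^{\tl_n(a)}(\triv,\triv)=0=\Ext^d_{\tl_n(a)}(\triv,\triv)$ for all $n\geqslant 0$ and all $d\geqslant 1$.
\end{abcthm}

\begin{abcthm}\label{thm-range}
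Let $R$ be any commutative ring, let $a\in R$ be any element, and let $n\geqslant 0$. Then
\[
\Tor_d^{\tl_n(a)}(\triv,\triv)=0=\Ext^d_{\tl_n(a)}(\triv,\triv)
\]
for $1\leqslant d\leqslant n-2$ when $n$ is even, and for all $d\geqslant 1$ when $n$ is odd.
\end{abcthm}

In particular the Temperley-Lieb algebras satisfy homological stability, and their stable homology is zero in positive degrees. The next result shows that the range for even $n$ is sharp whenever $a$ is not a unit.

\begin{abcthm}\label{thm-sharp}
If $n\geqslant 2$ is even, then
\[
\Tor_{n-1}^{\tl_n(a)}(\triv,\triv)\cong R/aR
\quad\text{and}\quad
\Ext^{n-1}_{\tl_n(a)}(\triv,\triv)\cong\{r\in R: ar=0\}.
\]
\end{abcthm}

\subsection{Earlier proofs}

We claim novelty for the proof and not for these statements. Boyd and Hepworth~\cite{BH} proved Theorem~\ref{thm-unit}. Assuming that $a=v+v^{-1}$ for a unit $v$, they also proved Theorem~\ref{thm-range}, with the range $d\leqslant n-1$ for odd $n$, and showed that the $\Tor$ group in Theorem~\ref{thm-sharp} is $R/bR$ for some multiple $b$ of $a$. Their argument builds a complex of planar injective words from the braid group, proves it highly acyclic using Jones normal forms, and feeds it into a spectral sequence. Randal-Williams~\cite{RW} removed the assumption on $a$ by base change.

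Sroka~\cite{Sroka} used a cellular Davis complex to show that the homology vanishes in all positive degrees for odd $n$. For even $n$ his method gives the smaller range $0<d<n/2$. Boyde gave further proofs of the odd and invertible cases using idempotents~\cite{BoydeIdem}, and recovered Sroka's results using cellular algebras~\cite{BoydeCell}.

The only other proof of the full even range that we know is due to Boyd, Boyde, Randal-Williams and Sroka~\cite{BBRS}. It passes through derived versions of two acyclic complexes, those of innermost and of outermost cups, and identifies the homology of $\tl_n$ with a shift of the homology of a differential graded algebra of planar loops. That paper obtains the value $R/aR$ in Theorem~\ref{thm-sharp}, and it also describes the homology in higher degrees, which we do not attempt.

\subsection{Cups, caps and dimension shifting}

Our method is to keep $n$ dots on the left of a diagram while letting the number on the right vary. Let $P(k)$ be the left $\tl_n$-module spanned by diagrams with $k$ dots on the right. Let $P(k,m)$ be its quotient by the diagrams in which two of the first $m$ right-hand dots are joined, so that $P(n,n)=\triv$. Inserting a cup gives a short exact sequence
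\[
0\to P(k-2,m-2)\to P(k,m-1)\to P(k,m)\to 0.
\]
An induction along this sequence proves Theorem~\ref{thm-unit} and the odd case of Theorem~\ref{thm-range}.

For even $n$ the induction is obstructed by the single module $P(0)$, which need not be projective. We resolve it by the complex
\[
\cdots\to P(6)\to P(4)\to P(2)\to P(0)\to 0,
\]
whose differential is an alternating sum of caps and which has an explicit contraction. Splicing the two constructions gives an exact sequence
\begin{multline*}
0\to G_n\to P(n-2)\to\cdots\to P(4)\to P(2)\\
\to P(2,1)\to P(4,3)\to\cdots\to P(n,n-1)\to\triv\to 0
\end{multline*}
for a certain cyclic module $G_n$. Between $G_n$ and $P(n,n-1)$ lie $n-2$ modules, each having no homology or cohomology in any degree. This accounts for the $n-2$ vanishing groups of Theorem~\ref{thm-range}, and Theorem~\ref{thm-sharp} is the computation of the coinvariants of $G_n$.

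Both ingredients have antecedents. The modules $P(n,m)$ and the idea of inducting on $m$ come from the inductive resolutions of~\cite[Section~3]{BH}. The reduction to $P(0)$, with a shift of $n/2$ in degree, is Sroka's~\cite[Theorem~B]{Sroka}, though we reach it differently. The complex of caps is an instance of the bar resolution of an adjunction, and its differential has been used on cell modules by Li and Suzuki~\cite{LS}. Remarks~\ref{rem-ses} and~\ref{rem-caps} give the details. No result from these sources is used in our proofs, which need only the long exact sequences for $\Tor$ and $\Ext$.

\subsection{Outline}

Section~\ref{sec-tl} fixes notation for diagrams and defines the modules $P(k,m)$. Section~\ref{sec-induction} contains the short exact sequence and deals with the cases where $a$ is a unit or $n$ is odd. Section~\ref{sec-caps} contracts the complex of caps. Section~\ref{sec-range} completes the proof of Theorem~\ref{thm-range}, and Section~\ref{sec-sharp} proves Theorem~\ref{thm-sharp}.

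\section{Temperley-Lieb algebras}\label{sec-tl}

This section sets up the diagram calculus and the modules that we need. For background, including the presentation of $\tl_n$ by generators and relations, see~\cite[Section~5.7]{KT} or~\cite{RSA}.

\subsection{Planar diagrams}

\begin{defn}[Diagrams]
Let $j,k\geqslant 0$ have the same parity. A \emph{$(j,k)$-diagram} is an isotopy class of disjoint arcs in a vertical strip that pair up $j$ dots on its left edge and $k$ dots on its right edge. On each edge the dots are numbered upwards, starting from $1$. We write $\tl(j,k)$ for the free $R$-module on these diagrams. Concatenation, with each closed loop replaced by a factor of $a$, gives an associative product $\tl(j,k)\times\tl(k,l)\to\tl(j,l)$. The \emph{Temperley-Lieb algebra} is $\tl_n=\tl(n,n)$.
\end{defn}

A \emph{right cup at $i$} is an arc joining the right-hand dots $i$ and $i+1$, and \emph{left cups} are defined likewise. By planarity, a diagram in which two dots on the same edge are joined has a cup on that edge. Right cups persist under multiplication on the left, and left cups persist under multiplication on the right.

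Every non-identity $(n,n)$-diagram has both a left cup and a right cup, so these diagrams span a two-sided ideal $I\subseteq\tl_n$. The \emph{trivial module} is $\triv=\tl_n/I\cong R$. The quotient map $\varepsilon\colon\tl_n\to R$ reads off the coefficient of the identity.

\begin{defn}[Cups and caps]
For $1\leqslant i\leqslant k-1$, let $u_i\in\tl(k-2,k)$ be the diagram with a right cup at $i$ whose other arcs all cross the strip. Let $c_i\in\tl(k,k-2)$ be its mirror image. The value of $k$ will be clear from the context. For $k=5$ we have
\[
u_2=\
\begin{tikzpicture}[scale=0.4,baseline=(base)]
\coordinate (base) at (0,2.75);
\draw[line width=1] (0,0.5)--(0,5.5) (4,0.5)--(4,5.5);
\foreach \y in {1,4,5}{\fill (0,\y) circle (0.17); \draw (0,\y)--(4,\y);}
\foreach \y in {1,2,3,4,5}{\fill (4,\y) circle (0.17);}
\draw (4,2) to[out=180,in=-90] (3,2.5) to[out=90,in=180] (4,3);
\end{tikzpicture}
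\qquad\qquad
c_2=\
\begin{tikzpicture}[scale=0.4,baseline=(base)]
\coordinate (base) at (0,2.75);
\draw[line width=1] (0,0.5)--(0,5.5) (4,0.5)--(4,5.5);
\foreach \y in {1,4,5}{\fill (4,\y) circle (0.17); \draw (0,\y)--(4,\y);}
\foreach \y in {1,2,3,4,5}{\fill (0,\y) circle (0.17);}
\draw (0,2) to[out=0,in=-90] (1,2.5) to[out=90,in=0] (0,3);
\end{tikzpicture}
\]
\end{defn}

Thus $xu_i$ is $x$ with a new right cup inserted at $i$, while $xc_i$ is $x$ with its right-hand dots $i$ and $i+1$ capped off. Drawing the products gives
\begin{equation}\label{eq-zigzag}
u_ic_j=
\begin{cases}
a\cdot 1 & \text{if } j=i,\\
1 & \text{if } j=i\pm1,\\
\text{a non-identity diagram} & \text{otherwise,}
\end{cases}
\end{equation}
and
\begin{equation}\label{eq-caps}
c_jc_i=c_ic_{j-2}\qquad\text{for } j\geqslant i+2.
\end{equation}

\subsection{Modules of diagrams}

From now on $n$ is fixed, and $k$ always denotes a non-negative integer of the same parity as $n$.

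\begin{defn}[The modules $P(k)$ and $P(k,m)$]
Let $P(k)$ be the left $\tl_n$-module $\tl(n,k)$. For $0\leqslant m\leqslant k$, let $P(k,m)$ be the quotient of $P(k)$ by the submodule spanned by the diagrams having a right cup at some $i<m$.
\end{defn}

The diagrams with no such cup form an $R$-basis of $P(k,m)$. Note that
\[
P(k,m)=P(k)\ \text{ for } m\leqslant 1,\qquad P(n)=\tl_n,\qquad P(n,n)=\triv.
\]
Right multiplication by any element of $\tl(k,l)$ is a module map $P(k)\to P(l)$.

For a left $\tl_n$-module $M$ we abbreviate
\[
H_d(M)=\Tor_d^{\tl_n}(\triv,M),\qquad H^d(M)=\Ext^d_{\tl_n}(M,\triv),
\]
both groups being zero for $d<0$. In degree zero we have
\begin{equation}\label{eq-degree-zero}
H_0(M)=M/IM,\qquad H^0(M)=\Hom_R(M/IM,R).
\end{equation}

\begin{defn}[Acyclic and null modules]
A module $M$ is \emph{acyclic} if $H_d(M)=0=H^d(M)$ for all $d>0$. It is \emph{null} if this holds for $d=0$ as well.
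\end{defn}

\section{An inductive exact sequence}\label{sec-induction}

Here we show that most of the modules $P(k,m)$ are null, and deduce Theorem~\ref{thm-unit} and the odd case of Theorem~\ref{thm-range}. The first lemma starts the induction and the second provides the inductive step.

\begin{lemma}\label{lem-projective}
Let $k\leqslant n$, and suppose that $k\geqslant 1$ or that $a$ is a unit. Then $P(k)$ is projective, and it is null if $k<n$.
\end{lemma}

\begin{proof}
Let $u=u_1\cdots u_1\in\tl(k,n)$, with $(n-k)/2$ factors. Define $c\in\tl(n,k)$ to be the product of the same number of factors $c_2$ if $k\geqslant1$, or of factors $a^{-1}c_1$ if $k=0$. Then $uc=1$ by~\eqref{eq-zigzag}. So right multiplication by $u$ and by $c$ exhibits $P(k)$ as a direct summand of $P(n)=\tl_n$.

If $k<n$ then $u$ has a right cup, so every $x\in P(k)$ satisfies $x=(xu)c$ with $xu\in I$. Hence $P(k)=IP(k)$, and the groups~\eqref{eq-degree-zero} vanish.
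\end{proof}

\begin{lemma}\label{lem-ses}
For $2\leqslant m\leqslant k$ there is a short exact sequence of $\tl_n$-modules
\[
0\longrightarrow P(k-2,m-2)\xrightarrow{\ \cdot\,u_{m-1}\ }P(k,m-1)\longrightarrow P(k,m)\longrightarrow 0,
\]
in which the second map is the quotient map.
\end{lemma}

\begin{proof}
The kernel of the quotient map has as a basis the $(n,k)$-diagrams whose lowest right cup is at $m-1$. The assignment $x\mapsto xu_{m-1}$ is a bijection from the $(n,k-2)$-diagrams to the $(n,k)$-diagrams with a right cup at $m-1$. The diagram $xu_{m-1}$ has no right cup at $m-2$, and for $i<m-2$ it has one at $i$ exactly when $x$ does. Thus $x$ is zero in $P(k-2,m-2)$ exactly when $xu_{m-1}$ is zero in $P(k,m-1)$. So the first map is well defined, and it carries the basis of $P(k-2,m-2)$ bijectively to the basis of the kernel.
\end{proof}

\begin{prop}\label{prop-null}
Let $0\leqslant m\leqslant k\leqslant n$. Suppose that $m<k$, or that $n$ is odd, or that $a$ is a unit. Then $P(k,m)$ is acyclic, and it is null if $k<n$.
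\end{prop}

\begin{proof}
We induct on $m$, treating all $k$ at once. If $m\leqslant1$ then $P(k,m)=P(k)$, and Lemma~\ref{lem-projective} applies because either of the first two hypotheses forces $k\geqslant 1$.

Let $m\geqslant2$. Each hypothesis passes from $(k,m)$ to both $(k-2,m-2)$ and $(k,m-1)$. Since $k-2<n$, the module $P(k-2,m-2)$ is null by induction. The long exact sequences of Lemma~\ref{lem-ses} then show that $P(k,m)$ has the same groups $H_\ast$ and $H^\ast$ as $P(k,m-1)$, for which the claim holds by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unit}, and of Theorem~\ref{thm-range} for odd $n$]
Apply Proposition~\ref{prop-null} to $P(n,n)=\triv$.
\end{proof}

\begin{remark}\label{rem-ses}
The module $P(n,m)$ is the induced module $\tl_n\otimes_{\tl_m}\triv$, drawn in~\cite{BH} with a black box around $m$ dots, so the case $m<k=n$ of Proposition~\ref{prop-null} is~\cite[Theorem~F]{BH}. That theorem was proved using an infinite periodic resolution. Allowing $k$ to vary is what lets a short exact sequence take its place. Lemma~\ref{lem-projective} is a form of Sroka's observation that cup modules are retracts of $\tl_n$~\cite[Section~3]{Sroka}. For $m=k$, Lemma~\ref{lem-ses} is the familiar sequence describing an induced cell module; compare~\cite{RSA}.
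\end{remark}

\section{The complex of caps}\label{sec-caps}

For the rest of the paper $n\geqslant2$ is even. In this section we resolve $P(0)$, the one module $P(k)$ with $k\leqslant n$ that Lemma~\ref{lem-projective} may fail to cover.

\begin{defn}[The complex of caps]
For $j\geqslant1$ define a module map $\partial\colon P(2j)\to P(2j-2)$ by
\[
\partial x=\sum_{p=1}^{j}(-1)^{p-1}\,x\,c_{2p-1},
\]
and set $\partial=0$ on $P(0)$. We allow $2j>n$.
\end{defn}

\begin{prop}\label{prop-caps}
The sequence $\cdots\xrightarrow{\partial}P(4)\xrightarrow{\partial}P(2)\xrightarrow{\partial}P(0)\to0$ is exact.
\end{prop}

\begin{proof}
For $x\in P(2j)$ we have $\partial^2x=\sum(-1)^{p+q}\,x\,c_{2p-1}c_{2q-1}$, summed over $1\leqslant p\leqslant j$ and $1\leqslant q\leqslant j-1$. By~\eqref{eq-caps}, the term $(p,q)$ with $p>q$ cancels the term $(q,p-1)$. This pairs off all the terms, so $\partial^2=0$.

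For $x\in\tl(n,k)$, let $x^+\in\tl(n+2,k+2)$ be obtained by drawing two horizontal strands beneath $x$. Then $x^+c_1=c_1x$ and $x^+c_{i+2}=(xc_i)^+$. Define an $R$-linear map
\[
h\colon P(k)\longrightarrow P(k+2),\qquad h(x)=u_2\,x^+,
\]
where $u_2\in\tl(n,n+2)$ exists because $n\geqslant1$; see Figure~\ref{fig-h}. Since $u_2c_1=1$, we obtain
\[
h(x)\,c_1=x
\qquad\text{and}\qquad
h(x)\,c_{i+2}=h(xc_i).
\]
So the first term of $\partial h(x)$ is $x$, and the remaining terms add up to $-h(\partial x)$. Thus $\partial h+h\partial$ is the identity, and every cycle is a boundary.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[line width=1] (0,0.5)--(0,6.5) (10,0.5)--(10,6.5);
\draw[gray,dotted] (4,0.5)--(4,6.5);
\foreach \y in {1,4,5,6}{\fill (0,\y) circle (0.14);}
\foreach \y in {1,2,4,5}{\fill (10,\y) circle (0.14);}
\draw (0,1)--(10,1);
\foreach \y in {4,5,6}{\draw (0,\y)--(5.5,\y);}
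\draw (10,2)--(4,2) to[out=180,in=-90] (3,2.5) to[out=90,in=180] (4,3)--(5.5,3);
\draw (5.5,2.6) rectangle (8.5,6.4);
\node at (7,4.5) {$x$};
\foreach \y in {4,5}{\draw (8.5,\y)--(10,\y);}
\draw[dashed] (10,1) to[out=0,in=-90] (11,1.5) to[out=90,in=0] (10,2);
\node at (2,-0.2) {$u_2$};
\node at (7,-0.2) {$x^+$};
\end{tikzpicture}
\caption{The diagram $h(x)$ for $n=4$ and $k=2$. Adding the dashed cap and straightening the lowest strand gives back $x$.}
\label{fig-h}
\end{figure}

\begin{remark}\label{rem-caps}
A single strand is self-dual. The complex above comes from the bar resolution of the resulting adjunction, and $h$ is the usual extra degeneracy; see~\cite[Section~8.6]{Weibel}. For $R=\mathbb{C}$ and $a=0$, Li and Suzuki~\cite{LS} use the same alternating sum to construct an exact sequence of the cell modules $P(k,k)$. The complex of outermost cups of~\cite{BBRS} is also built from cell modules. By staying with $P(k)$ and not passing to its quotient $P(k,k)$, we get a complex for every $a$, whose terms are null for $0<k<n$.
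\end{remark}

\section{The vanishing range}\label{sec-range}

We now combine the two preceding sections. The outcome is the theorem below, which plays the part of~\cite[Theorem~5.1]{BH}, with the following module in place of the Fineberg module.

\begin{defn}
Let $G_n$ be the cokernel of $\partial\colon P(n+2)\to P(n)=\tl_n$.
\end{defn}

\begin{thm}\label{thm-shift}
Let $n\geqslant2$ be even. For all $d\geqslant1$,
\[
H_d(\triv)\cong H_{d-n+1}(G_n)
\qquad\text{and}\qquad
H^d(\triv)\cong H^{d-n+1}(G_n).
\]
\end{thm}

\begin{proof}
Taking $m=k$ in Lemma~\ref{lem-ses} gives exact sequences
\[
0\to P(k-2,k-2)\to P(k,k-1)\to P(k,k)\to0
\]
for $k=2,4,\ldots,n$. As $P(0,0)=P(0)$ and $P(n,n)=\triv$, these splice to an exact sequence
\[
0\to P(0)\to P(2,1)\to P(4,3)\to\cdots\to P(n,n-1)\to\triv\to0.
\]
Proposition~\ref{prop-caps} gives a second exact sequence
\[
0\to G_n\to P(n-2)\to\cdots\to P(2)\to P(0)\to0,
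\]
which for $n=2$ says that $G_2\cong P(0)$. Joining the two at $P(0)$, we obtain an exact sequence
\begin{equation}\label{eq-long}
0\to G_n\to E_{n-2}\to\cdots\to E_1\to E_0\to\triv\to0.
\end{equation}
Here $E_0=P(n,n-1)$, while $E_1,\ldots,E_{n-2}$ are the modules $P(k,k-1)$ and $P(k)$ for $k=2,4,\ldots,n-2$. By Proposition~\ref{prop-null}, $E_0$ is acyclic and $E_1,\ldots,E_{n-2}$ are null.

Cut~\eqref{eq-long} into short exact sequences $0\to Z_{i+1}\to E_i\to Z_i\to0$, with $Z_0=\triv$ and $Z_{n-1}=G_n$. Since $E_0$ is a quotient of $\tl_n$ by a submodule of $I$, the kernel of $E_0\to\triv$ is $IE_0$. By~\eqref{eq-degree-zero}, this map therefore induces isomorphisms on $H_0$ and $H^0$. As $E_0$ is acyclic, the long exact sequences give
\[
H_d(\triv)\cong H_{d-1}(Z_1)\quad\text{and}\quad H^d(\triv)\cong H^{d-1}(Z_1)\qquad\text{for } d\geqslant1.
\]
For $1\leqslant i\leqslant n-2$ the module $E_i$ is null, so
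\[
H_e(Z_i)\cong H_{e-1}(Z_{i+1})\quad\text{and}\quad H^e(Z_i)\cong H^{e-1}(Z_{i+1})\qquad\text{for all } e\in\mathbb{Z}.
\]
Composing these isomorphisms proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range} for even $n$]
There is nothing to prove if $n=0$. Otherwise apply Theorem~\ref{thm-shift}, noting that $d-n+1$ is negative when $d\leqslant n-2$.
\end{proof}

\begin{example}
For $n=4$ the sequence~\eqref{eq-long} is
\[
0\to G_4\to P(2)\xrightarrow{\ \cdot\,c_1u_1\ }P(2,1)\xrightarrow{\ \cdot\,u_3\ }P(4,3)\to\triv\to0,
\]
and its terms have ranks $3,5,5,4,1$ over $R$. The two null modules of rank $5$ are responsible for the vanishing in degrees $1$ and $2$.
\end{example}

\section{Sharpness}\label{sec-sharp}

By Theorem~\ref{thm-shift}, the groups in degree $n-1$ are $H_0(G_n)$ and $H^0(G_n)$. It remains to find the coinvariants of $G_n$.

\begin{lemma}\label{lem-coinvariants}
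For even $n\geqslant2$ we have $G_n/IG_n\cong R/aR$.
\end{lemma}

\begin{proof}
The module $G_n/IG_n$ is the quotient of $R$ by the ideal generated by the elements $\varepsilon(\partial x)$, where $x$ runs over the $(n,n+2)$-diagrams. If $x$ has a left cup, then $\partial x\in I$ and $\varepsilon(\partial x)=0$. Otherwise $x=u_i$ for some $1\leqslant i\leqslant n+1$, and
\[
\varepsilon(\partial u_i)=\varepsilon(u_ic_1)-\varepsilon(u_ic_3)+\cdots\pm\varepsilon(u_ic_{n+1}).
\]
We evaluate this using~\eqref{eq-zigzag}. If $i$ is odd, only $c_i$ contributes, and the sum is $\pm a$. If $i$ is even, only $c_{i-1}$ and $c_{i+1}$ contribute, and they cancel. So the ideal is $aR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Theorem~\ref{thm-shift}, Lemma~\ref{lem-coinvariants} and~\eqref{eq-degree-zero} give
\[
H_{n-1}(\triv)\cong R/aR
\quad\text{and}\quad
H^{n-1}(\triv)\cong\Hom_R(R/aR,R)\cong\{r\in R:ar=0\}.\qedhere
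\]
\end{proof}

\end{document}
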